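\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\G}{\mathcal{G}}
\newdefinition{definition}{Definition}[section]
\newdefinition{example}{Example}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}
\title{Expansive Cellular Automata and Commuting Shifts:\\
examples, universality, and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which shifts of finite type (SFT) can commute and, in particular,
which ones occur as expansive cellular automata. We give an expansive cellular
automaton with eight states that is not conjugate to any full shift. More
generally, every mixing SFT with a fixed point becomes an expansive cellular
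automaton after multiplication by a full shift, and any finitely many of them
can then be made to commute. Thus Boyle's commuting powers conjecture holds up
to a full shift factor. For matrices that are nilpotent modulo $2$, the factor
can be removed for a cone of exponents. Finally, the logarithms of any two
Perron numbers greater than $1$ are the entropies of two commuting mixing SFT.
\end{abstract}
\begin{keyword}
cellular automata \sep non-uniform cellular automata \sep expansivity \sep
commuting shifts of finite type
\end{keyword}
\end{frontmatter}

\section{Introduction}
A cellular automaton (CA) produces a global behavior from a single local rule
used by all cells. Dennunzio, Formenti and Provillard~\cite{DFP} studied
non-uniform CA, in which the rule depends on the cell. They showed that many
constraints on CA disappear in this setting. They also observed that a
non-uniform CA of bounded radius lives inside an ordinary CA: it suffices to
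write the name of each rule on an additional track.

In their construction the rule track stands still. Here we make it move. A
fixed observer then reads the track, and the rule being read decides how much
of the remaining data passes by. This amount can be prescribed independently
for observers moving at different speeds. We apply this idea to three problems
which grew out of Nasu's work on automorphisms of the shift~\cite{Na95}.

\paragraph{Full shifts} Positively expansive CA are conjugate to one-sided full
shifts~\cite{Na95}. Expansive invertible one-sided CA are conjugate to shifts
of finite type (SFT) which are shift equivalent to full
shifts~\cite{BoMa,Na02}. Is every expansive reversible CA conjugate to a full
shift? If not, which SFT occur? (Whether every expansive CA is conjugate to an
SFT is a different question, see~\cite{Na08,JK}. We do not address it.)

\paragraph{Commuting powers} Which pairs of SFT can act on the same space as
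commuting maps? Points of small period give obstructions. Boyle conjectured
that, for any mixing SFT $S$ and $T$, the powers $S^i$ and $T^j$ can commute
for all large $i,j$~\cite[Section 13]{Bo}.

\paragraph{Entropy} Inside one expansive component of a $\Z^2$-action, in the
sense of Boyle and Lind~\cite{BL}, the algebraic invariants of commuting SFT
are tightly linked. Across components they need not be: Nasu found two
commuting mixing SFT whose Perron eigenvalues generate different number
fields~\cite{Na95,Bo}. Is there any relation at all between the two entropies?
\medskip

Nasu's example is the closest earlier result that we know. We replace it by
general constructions.

First, we answer the question on full shifts in the negative, with an
eight-state CA of entropy $\log(5+\sqrt{73})$. Then we show that every mixing
SFT with a fixed point is an expansive CA up to multiplication by a full shift,
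and that any finite family of them can be realized by commuting CA. This gives
Boyle's conjecture up to a full shift factor. When both defining matrices are
nilpotent modulo $2$, we obtain commuting powers with no such factor. We do not
decide the conjecture in its original generality.

The last section answers the question on entropy completely: every pair of
positive entropies of mixing SFT is attained by a commuting pair.

\section{Background}
We fix the notation and collect the classical facts used later. They can be
found in~\cite{LM} unless another source is given.

\paragraph{\textbf{Configurations and CA}}
Let $\mathcal A$ be a finite alphabet. The \emph{shift} on $\mathcal A^\Z$ is
given by $\sigma(x)_i=x_{i+1}$. A \emph{reversible CA} is a homeomorphism $F$
of $\mathcal A^\Z$ commuting with $\sigma$. It is \emph{expansive} if there is
a $w$ such that the words $F^n(x)_{[-w,w]}$, $n\in\Z$, determine $x$.
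Equivalently, $F$ is topologically conjugate to a two-sided subshift.

\paragraph{\textbf{SFT}}
A square matrix $A$ over $\N$ is the adjacency matrix of a finite graph. We
write $\sigma_A$ for the shift on its bi-infinite edge paths. Thus $\sigma_n$
is the full shift on $n$ symbols. Every mixing SFT is conjugate to some
$\sigma_A$ with $A$ primitive. It has a fixed point iff $A$ has positive
trace, and its entropy is the logarithm of the spectral radius of $A$. Writing
$\cong$ for conjugacy, we have
\[
\sigma_A^i\cong\sigma_{A^i},\qquad
\sigma_{nA}\cong\sigma_A\times\sigma_n,\qquad
\sigma_{PQ}\cong\sigma_{QP},
\]
where $P,Q$ are rectangular matrices over $\N$. The passage from $PQ$ to $QP$
is called an \emph{elementary equivalence}.

A \emph{Perron number} is a real algebraic integer $\lambda\geq1$ which exceeds
the modulus of each of its other conjugates. The Perron numbers are exactly the
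spectral radii of primitive matrices over $\N$~\cite{Li}.

\paragraph{\textbf{Commutation}}
Homeomorphisms $S_1,\dots,S_N$ \emph{can commute} if there are pairwise
commuting homeomorphisms $H_1,\dots,H_N$ of one space with $H_m\cong S_m$ for
all $m$. In particular, an SFT is conjugate to an expansive CA with $n$ states
iff it can commute with $\sigma_n$.

\section{Moving Rule Tracks}\label{sec:tracks}
Our systems consist of a rule track and some data. The rule track is a path in
a graph. The data lie in copies of Ledrappier's $\Z^2$-action~\cite{Le}, which
we describe algebraically.

Let $R=\F[t,t^{-1},(1+t)^{-1}]$. Let $L$ be the space of $\F$-linear maps
$z:R\to\F$, which is compact for pointwise convergence. For $v=(s,s')\in\Z^2$
put
\[
f_v=t^{s+s'}(1+t)^{-s'},\qquad \varphi^v(z)(g)=z(f_v\,g).
\]
Since $f_{v+w}=f_vf_w$, this is an action of $\Z^2$ on $L$. We use the two
cones
\[
C_1=\{(s,s'):s'<0<s+s'\},\qquad C_2=\{(s,s'):s<0<s+s'\},
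\]
and we write $|v|=\max(s,s')$ for $v\in C_1\cup C_2$.

\begin{definition}[Driven map]
Let $\G$ be a finite graph with edge set $E$ and edge shift $X$. Let
$c=(c_1,\dots,c_N)$ be a tuple of maps $c_\ell:E\to\Z^2$. The \emph{driven map}
$H_c$ is the homeomorphism of $X\times L^N$ given by
\[
H_c(r,z_1,\dots,z_N)=
\bigl(\sigma r,\ \varphi^{c_1(r_0)}z_1,\dots,\varphi^{c_N(r_0)}z_N\bigr).
\]
We call $c$ \emph{admissible} if each set $c_\ell(E)$ is contained in $C_1$ or
contained in $C_2$.
\end{definition}

\begin{proposition}\label{prop:commute}
If $c'-c$ is constant on $E$, then $H_c$ and $H_{c'}$ commute.
\end{proposition}
\begin{proof}
Let $(v_1,\dots,v_N)$ be the constant value and let
$\Phi=\mathrm{id}\times\varphi^{v_1}\times\dots\times\varphi^{v_N}$. Then
$\Phi$ commutes with $H_c$, and $H_{c'}=H_c\Phi$.\qed
\end{proof}

It is well known that $\varphi^v$ is a full shift for $v\in C_1\cup C_2$. We
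need the non-uniform version of this fact, in which $v$ changes at each step.
Put $t_1=t$ and $t_2=t/(1+t)$.

\begin{lemma}\label{lem:basis}
Let $\kappa\in\{1,2\}$ and let $(v_n)_{n\in\Z}$ be a sequence in $C_\kappa$.
Define $g_0=1$ and $g_{n+1}=g_nf_{v_n}$ for all $n\in\Z$. Then the elements
\[
g_n\,t_\kappa^{\,m},\qquad n\in\Z,\quad 0\leq m<|v_n|,
\]
form a basis of $R$ over $\F$.
\end{lemma}
\begin{proof}
Let $\kappa=1$. Each $f_{v_n}$ is a polynomial of degree $|v_n|$ divisible by
$t(1+t)$. Fix $n_0\leq0$. The elements $g_nt^m/g_{n_0}$ with $n\geq n_0$ and
$0\leq m<|v_n|$ are polynomials, and exactly one of them has any given degree.
So the corresponding $g_nt^m$ form a basis of $g_{n_0}\F[t]$. The polynomial
$1/g_{n_0}$ is divisible by $(t(1+t))^{-n_0}$. Hence these subspaces increase
to $R$ as $n_0\to-\infty$.

The substitution $t\mapsto t/(1+t)$ sends $1+t$ to $1/(1+t)$. It is an
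involutive automorphism of $R$ which exchanges $f_{(s,s')}$ with $f_{(s',s)}$
and $t_1$ with $t_2$. It carries the case $\kappa=1$ to the case
$\kappa=2$.\qed
\end{proof}

\begin{theorem}\label{th:driven}
If $c$ is admissible, then $H_c$ is conjugate to the edge shift of the graph
obtained from $\G$ by replacing each edge $e$ with
$2^{|c_1(e)|+\dots+|c_N(e)|}$ parallel edges.
\end{theorem}
\begin{proof}
Let $c_\ell(E)\subseteq C_{\kappa(\ell)}$. To a point $(r,z_1,\dots,z_N)$
associate the edge $r_0$ together with the bits
\[
z_\ell\bigl(t_{\kappa(\ell)}^{\,m}\bigr),\qquad
1\leq\ell\leq N,\quad 0\leq m<|c_\ell(r_0)|.
\]
This names an edge of the new graph. Reading these names along the $H_c$-orbit
gives a continuous map $\pi$ into the new edge shift, with
$\pi H_c=\sigma\pi$.

At time $n$ one reads $r_n$ and the values
$z_\ell(g_{\ell,n}t_{\kappa(\ell)}^{\,m})$ for $0\leq m<|c_\ell(r_n)|$, where
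$g_{\ell,n}$ is defined as in Lemma~\ref{lem:basis} from $v_n=c_\ell(r_n)$. So
$\pi$ records $r$ and the values of each $z_\ell$ on a basis of $R$ which
depends only on $r$. These values are arbitrary and they determine $z_\ell$.
Hence $\pi$ is bijective, and it is a homeomorphism by compactness.\qed
\end{proof}

\section{Expansive CA versus Full Shifts}
Before using Theorem~\ref{th:driven}, we show its mechanism in a small case
where the data are a plain sequence of bits. Consider the following properties
of an expansive CA.
\begin{enumerate}
\item[P1)] \emph{It is conjugate to a full shift.}
\item[P2)] \emph{Its entropy is the logarithm of an integer.}
\item[P3)] \emph{The uniform measure has maximal entropy.}
\end{enumerate}
The analogues of P1) and P2) hold for positively expansive CA~\cite{Na95}, and
those of P2) and P3) hold for positively expansive one-sided CA~\cite{BlMa}.
All three fail in the next example.

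\begin{example}
Let $\mathcal A=\{0,1\}^3$ and write $x_i=(s_i,p_i,q_i)$. Call the cell $i$
\emph{wide} if $s_i=s_{i+1}=0$ and \emph{narrow} otherwise. Define
\[
G(x)_i=\begin{cases}
(s_i,\,q_{i-1},\,p_i)&\text{if $i$ is wide,}\\
(s_i,\,p_i,\,q_{i-1})&\text{if $i$ is narrow,}
\end{cases}
\qquad F=\sigma G^3 .
\]
For a fixed rule track $s$, the map $G$ is a non-uniform CA with two rules.
\end{example}

\begin{theorem}
The map $F$ is an expansive reversible CA, conjugate to $\sigma_B$ with
\[
B=\begin{pmatrix}2&8\\8&8\end{pmatrix}.
\]
It satisfies none of P1), P2), P3).
\end{theorem}
\begin{proof}
Call \emph{active} all the registers $q_i$ and the registers $p_i$ of wide
cells. Number the active registers from left to right by $\Z$, with $p_i$
before $q_i$ and with $q_0$ numbered $0$. Let $b_m$ be the content of register
$m$. The map $G$ moves each $b_m$ to register $m+1$ and changes nothing else.
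So $G$ and $F$ are reversible CA.

Let $N_n$ be the number of $q_n$, and put $M_n=N_n-3n$. The configuration
$F^n(x)$ has rule track $\sigma^ns$ and active contents $(b_{m+M_n})_{m\in\Z}$.
The difference $M_{n-1}-M_n$ equals $1$ if cell $n$ of $x$ is wide and $2$ if
it is narrow. Thus the intervals $[M_n,M_{n-1})$ partition $\Z$.

Let $\pi(x)_n$ consist of the pair $(s_n,s_{n+1})$, the word
$b_{[M_n,M_{n-1})}$ and, if cell $n$ is narrow, the bit $p_n$. Then
$\pi(x)_n=\pi(F^n(x))_0$. The pair $(0,0)$ comes with one bit, and every other
pair comes with three. Given $s$, each remaining bit of $x$ appears exactly
once in $\pi(x)$. Hence $\pi$ is a conjugacy from $F$ to $\sigma_B$, and $F$ is
expansive.

The eigenvalues of $B$ are $5\pm\sqrt{73}$, which rules out P1) and P2). Under
the uniform measure all the bits are independent, so the entropy of $F$ for
this measure is $(1+\frac14+\frac94)\log2=\frac72\log 2$. Since
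$2^{7/2}<12<5+\sqrt{73}$, P3) fails as well.\qed
\end{proof}

\section{Commuting Shifts of Finite Type}
We now choose the rule track so that several observers see prescribed SFT. We
start with positive matrices of the same size.

\begin{lemma}\label{lem:core}
Let $A_1,\dots,A_N$ be positive integer matrices of the same size. Let $d\in\N$
satisfy $A_\ell(u,v)\leq2^dA_m(u,v)$ for all $\ell,m,u,v$. Then
$\sigma_{2^{k_1}A_1},\dots,\sigma_{2^{k_N}A_N}$ can commute whenever
$k_1,\dots,k_N\geq N(d+2)$.
\end{lemma}
\begin{proof}
Let $\G$ have $e_{uv}=2^d\min_\ell A_\ell(u,v)$ edges from $u$ to $v$. We claim
that there are labelings $s_\ell:E\to\{0,\dots,d\}$ with
\begin{equation}\label{eq:sum}
\sum_{e:u\to v}2^{s_\ell(e)}=2^dA_\ell(u,v).
\end{equation}
Fix $\ell,u,v$. The ratio $2^dA_\ell(u,v)/e_{uv}$ lies in $[1,2^d]$, hence in
$[2^s,2^{s+1})$ for some $s\in\{0,\dots,d\}$. So
$2^{d-s}A_\ell(u,v)=e_{uv}+y$ for an integer $0\leq y<e_{uv}$, and $y=0$ if
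$s=d$. Give the label $s+1$ to $y$ of the edges and the label $s$ to the
others. This proves~\eqref{eq:sum}.

For $1\leq m\leq N$ put $h_m=k_m-N(d+2)+2\geq2$, and define $c^{(m)}$ by
\[
c^{(m)}_\ell(e)=\begin{cases}
(s_\ell(e)+h_m,\ -1)&\text{if $\ell=m$,}\\
(s_\ell(e)-d-1,\ d+2)&\text{if $\ell\neq m$.}
\end{cases}
\]
The first vector lies in $C_1$ and the second in $C_2$, so $c^{(m)}$ is
admissible. The differences $c^{(m)}-c^{(m')}$ do not depend on $e$. By
Proposition~\ref{prop:commute}, the maps $H_{c^{(m)}}$ commute. Moreover,
\[
\sum_\ell|c^{(m)}_\ell(e)|=s_m(e)+h_m+(N-1)(d+2)=s_m(e)+k_m-d .
\]
By Theorem~\ref{th:driven} and~\eqref{eq:sum},
$H_{c^{(m)}}\cong\sigma_{2^{k_m}A_m}$.\qed
\end{proof}

Two lemmata reduce the general case to this one. For $n\geq1$, let $J_n$ be the
$n\times n$ matrix all of whose rows equal $(2^n-n+1,1,\dots,1)$.

\begin{lemma}\label{lem:size}
For every square matrix $A$ over $\N$,
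$\sigma_{A\otimes J_n}\cong\sigma_{2^nA}$.
\end{lemma}
\begin{proof}
Write $J_n=\mathbf 1w$, where $\mathbf 1$ is a column of ones and
$w\mathbf 1=2^n$. With $P=A\otimes\mathbf 1$ and $Q=I\otimes w$, we get
$PQ=A\otimes J_n$ and $QP=2^nA$.\qed
\end{proof}

The next lemma is known from the study of strong shift equivalence over dense
subrings of $\mathbb R$ (see~\cite{BKR}). We include a proof.

\begin{lemma}\label{lem:positive}
If $A$ is primitive with positive trace, then there are $k\in\N$ and a positive
integer matrix $A'$ such that $\sigma_{2^kA}\cong\sigma_{A'}$.
\end{lemma}
\begin{proof}
It suffices to reach a positive matrix by elementary equivalences whose factors
have nonnegative entries in $\Z[1/2]$. Indeed, multiplying all the factors by
one large power of $2$ then gives a chain over $\N$. We use three moves, all of
which preserve irreducibility. Below, $E_{uv}$ is a matrix unit and
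$\varepsilon>0$ is a small dyadic number.
\begin{enumerate}
\item[a)] \emph{Splitting.} Write row $v$ as a sum of two nonzero nonnegative
rows. Replace $v$ by two states with these rows, and duplicate column $v$.
\item[b)] Suppose that $u\neq v$ and that the support of row $v$ is contained
in that of row $u$. Then $Q=(I-\varepsilon E_{uv})A$ is nonnegative and has the
same support as $A$. Pass from $A=(I+\varepsilon E_{uv})Q$ to
$Q(I+\varepsilon E_{uv})$. The only change of support is that column $v$ gains
the support of column $u$.
\item[c)] By transposition, if $w\neq v$ and the support of column $w$ is
contained in that of column $v$, then row $w$ can gain the support of row $v$.
\end{enumerate}

First we produce a positive column. Let $v$ carry a loop, and let $D$ be the
largest distance from a state to $v$. If $D\leq1$, column $v$ is positive.
Otherwise split $v$ into $v'$ and $v''$, giving $v'$ half of the entry $A(v,v)$
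and nothing else. Row $v'$ has support $\{v',v''\}$, which is contained in the
row support of every predecessor of $v'$. Apply b) to $u$ and $v'$ for each of
these predecessors $u\neq v'$. Now $v'$ carries a loop, and every state is at
distance at most $D-1$ from it. After finitely many rounds some column is
positive.

Finally, let column $v$ be positive. Applying c) for every $w\neq v$ makes the
column of each successor of $v$ positive. By irreducibility, repeating this
step makes all the columns positive.\qed
\end{proof}

\begin{theorem}\label{th:stable}
Let $S_1,\dots,S_N$ be mixing SFT, each with a fixed point. There is a $K$ such
that $S_1\times\sigma_{2^{k_1}},\dots,S_N\times\sigma_{2^{k_N}}$ can commute
for all $k_1,\dots,k_N\geq K$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:positive}, each $S_m$, multiplied by a suitable
$\sigma_{2^k}$, is given by a positive matrix. By Lemma~\ref{lem:size}, at the
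cost of a further such factor, we can bring the sizes of these matrices to a
common multiple. Apply Lemma~\ref{lem:core} with $d$ large enough.\qed
\end{proof}

All large powers of a mixing SFT have a fixed point. This gives Boyle's
conjecture up to a full shift factor.

\begin{corollary}
Let $S,T$ be mixing SFT. For all large $i,j$, the maps $S^i\times\sigma_{2^k}$
and $T^j\times\sigma_{2^k}$ can commute for all large $k$.
\end{corollary}

\begin{corollary}\label{cor:ca}
Let $S_1,\dots,S_N$ be mixing SFT, each with a fixed point. For all large $k$,
there are pairwise commuting expansive CA $F_1,\dots,F_N$ on one alphabet of
size $2^k$ such that $F_m\cong S_m\times\sigma_{2^k}$. Moreover, every real
number field is generated by $e^{h(F)}$ for some expansive CA $F$, where $h$
denotes topological entropy.
\end{corollary}
\begin{proof}
For the first claim, add the one-point system to the family and apply
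Theorem~\ref{th:stable}. A real number field is generated by a Pisot number
$\lambda$, which is a Perron number. Let $A$ be primitive with spectral radius
$\lambda$. The first claim applies to $\sigma_{A+I}$ and gives
$e^{h(F)}=2^k(\lambda+1)$.\qed
\end{proof}

\subsection{Removing the full shift}
The exponent in Lemma~\ref{lem:core} depends on the ratios of the entries, and
not on their size. So no extra factor is needed when the powers of the matrices
become divisible by large powers of $2$.

\begin{theorem}\label{th:even}
Let $A,B$ be primitive matrices which are nilpotent modulo $2$, with spectral
radii $\lambda,\mu$. There is an $\varepsilon>0$ such that $\sigma_A^i$ and
$\sigma_B^j$ can commute for all large $i,j$ with
\[
|i\log\lambda-j\log\mu|\leq\varepsilon i .
\]
In particular, every large power of $\sigma_B$ is conjugate to an expansive CA.
\end{theorem}
\begin{proof}
Let $n,m$ be the sizes of $A,B$. Then $A^n$ and $B^m$ are divisible by $2$, so
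$\lambda,\mu>1$. Put
\[
\delta=\min\Bigl(\frac1n,\ \frac{\log\lambda}{2m\log\mu}\Bigr),\qquad
\varepsilon=\min\Bigl(\frac{\log\lambda}{2},\ \frac{\delta\log2}{4}\Bigr),
\qquad k=\lfloor\delta i\rfloor .
\]
For $i,j$ as in the statement we have $j\log\mu\geq\frac i2\log\lambda$. Hence
both $A^i$ and $B^j$ are divisible by $2^k$. For large $i,j$, the matrices
\[
A_1=2^{-k}A^i\otimes J_m,\qquad A_2=2^{-k}B^j\otimes J_n
\]
are therefore positive integer matrices of size $nm$.

By the Perron--Frobenius theorem, the entries of $A^i$ and $B^j$ are within
constant factors of $\lambda^i$ and $\mu^j$, respectively. So
Lemma~\ref{lem:core} applies with $d\leq\delta i/4+O(1)$. For large $i$, both
$k-m$ and $k-n$ are at least $2(d+2)$. Thus $\sigma_{2^{k-m}A_1}$ and
$\sigma_{2^{k-n}A_2}$ can commute. By Lemma~\ref{lem:size}, they are conjugate
to $\sigma_{A^i}$ and $\sigma_{B^j}$.

For the last claim, take $A=(2)$ and $i=\lfloor j\log_2\mu\rfloor$.\qed
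\end{proof}

\section{Entropy}
In Section~\ref{sec:tracks} the rule track drives the data, and the data have
no effect on the rule track. We now take two rule tracks, each of which
determines how fast the other one passes by. This removes the powers of $2$
from the entropies.

\begin{definition}[Tower]
Let $\G$ be a strongly connected graph with edge set $E$ and edge shift $X$. A
\emph{height} is a map $f:E\to\N$ whose sum along every cycle is positive. The
\emph{tower} of $(\G,f)$ is the quotient of $X\times\Z$ by the identification
$(r,n)\sim(\sigma r,n-f(r_0))$, with the map induced by $n\mapsto n+1$. We say
that $f$ has \emph{rate} $\theta$ if the matrix with entries
$\sum_{e:u\to v}\theta^{-f(e)}$ fixes a positive vector, or equivalently has
spectral radius $1$.
\end{definition}

The following lemma is the standard presentation of SFT by polynomial matrices.

\begin{lemma}\label{lem:tower}
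If $f$ has rate $\theta$, then the tower of $(\G,f)$ is conjugate to an
irreducible SFT of entropy $\log\theta$. It is mixing if two closed paths of
$\G$ have coprime total heights.
\end{lemma}
\begin{proof}
The set $\{(r,n):0\leq n<f(r_0)\}$ is a compact open fundamental domain. Cut
each bi-infinite path after every edge of positive height. There are finitely
many possible pieces, since the edges of height $0$ form no cycle. They are the
edges of a strongly connected graph whose vertices are the ends of the edges of
positive height. Subdivide each piece into as many edges as its height. The
tower is the edge shift of the resulting graph.

A positive vector fixed by the weighted matrix of $\G$ is also fixed, after
restriction, by the weighted matrix of the graph of pieces. It extends to a
positive eigenvector of the subdivided graph, with eigenvalue $\theta$. A
closed path of total height $p$ gives a closed path of length $p$.\qed
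\end{proof}

\begin{lemma}\label{lem:two}
Let $\lambda,\mu>1$ be Perron numbers. There is a strongly connected graph with
two positive heights $\alpha,\beta$ of rates $\lambda,\mu$, and with three
loops on which $(\alpha,\beta)$ takes values of the form $(a,b)$, $(a+1,b)$,
$(a,b+1)$.
\end{lemma}
\begin{proof}
Let $A,B$ be primitive with spectral radii $\lambda,\mu$, and let
$A\rho=\lambda\rho$ with $\rho$ positive. A \emph{code} at a vertex $u$ of $A$
is a set of paths obtained from the empty path at $u$ by finitely many
expansions. An expansion replaces one path by all its one-edge extensions.
Every code $C$ at $u$ satisfies
\begin{equation}\label{eq:kraft}
\sum_{w\in C}\lambda^{-|w|}\rho_{\mathrm{end}(w)}=\rho_u ,
\end{equation}
where $|w|$ is the length of $w$, because expansions preserve the sum.

Choose $a\geq1$ such that all entries of $A^a$ are at least $4$. Take all the
paths of length $a$ from $u$, and expand one which ends at a predecessor of
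$u$. The resulting code $C_u$ contains three closed paths of length $a$ and one
of length $a+1$. Put $n_u=\#C_u-1$. Attach a copy of $C_u$ at the end of one
closed path of length $a$, and repeat inside the copy. For each $k\geq1$ this
gives a code with $1+kn_u$ elements which still contains two closed paths of
length $a$ and one of length $a+1$. Do the same for $B$, obtaining numbers $b$
and $n'_{u'}$.

For each pair $(u,u')$, take such codes at $u$ and at $u'$, both of size
$1+n_un'_{u'}$. Choose a bijection between them which matches three pairs of
closed paths with lengths $(a,b)$, $(a+1,b)$, $(a,b+1)$. For each matched pair
$(w,w')$, draw an edge from $(u,u')$ to $(\mathrm{end}(w),\mathrm{end}(w'))$
with $\alpha=|w|$ and $\beta=|w'|$.

Keep a strongly connected component from which no edge leaves. By
\eqref{eq:kraft}, the vector $(u,u')\mapsto\rho_u$ shows that $\alpha$ has rate
$\lambda$ on this component. Likewise $\beta$ has rate $\mu$. Every vertex
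carries the three required loops.\qed
\end{proof}

\begin{theorem}\label{th:entropy}
For any Perron numbers $\lambda,\mu>1$, there are mixing SFT of entropies
$\log\lambda$ and $\log\mu$ which can commute.
\end{theorem}
\begin{proof}
Let $\G,\alpha,\beta$ be given by Lemma~\ref{lem:two}, and let $X$ be the edge
shift of $\G$. Let $\Omega$ be the quotient of $X\times X\times\Z^2$ by the two
commuting homeomorphisms
\begin{align*}
\gamma_1(r,r',z)&=\bigl(\sigma r,\ r',\ z-(\alpha(r_0),\beta(r_0))\bigr),\\
\gamma_2(r,r',z)&=\bigl(r,\ \sigma r',\ z-(-\alpha(r'_0),\beta(r'_0))\bigr).
\end{align*}
The translations of $z$ by $(1,0)$ and $(0,1)$ induce commuting homeomorphisms
$S$ and $T$ of $\Omega$. We identify each of them with a tower. We use the fact
that an orbit space is unchanged, up to homeomorphism, when the orbit relation
is restricted to a clopen set meeting every orbit.

\emph{The map $S$.} Subdivide each edge $e$ of $\G$ into $\beta(e)$ edges. Give
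the last of them the height $f=\alpha(e)$, and the others the height $0$. Call
the new graph $\G'$ and its edge shift $Y$. The graph $\G'$ is primitive, since
it has cycles of lengths $b$ and $b+1$. The height $f$ has rate $\lambda$: a
fixed vector $\rho$ for $\alpha$ extends by the value
$\lambda^{-\alpha(e)}\rho_{\mathrm{end}(e)}$ at the new vertices inside $e$.
On $Y\times Y\times\Z^2$ consider
\begin{align*}
\delta_1(y,y',z)&=\bigl(\sigma y,\ y',\ z-(f(y_0),1)\bigr),\\
\delta_2(y,y',z)&=\bigl(y,\ \sigma y',\ z-(-f(y'_0),1)\bigr).
\end{align*}
View $X$ as the clopen set of points of $Y$ whose edge at position $0$ starts
at a vertex of $\G$. Every orbit of $\langle\delta_1,\delta_2\rangle$ meets
$X\times X\times\Z^2$ in exactly one orbit of
$\langle\gamma_1,\gamma_2\rangle$. So its orbit space is again $\Omega$.

Every such orbit also meets the clopen set $Y\times Y\times(\Z\times\{0\})$ in
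exactly one orbit of $\delta_1\delta_2^{-1}$. This map acts by
\[
(y,y',n)\mapsto\bigl(\sigma y,\ \sigma^{-1}y',\ n-f(y_0)-f(y'_{-1})\bigr).
\]
Hence $(\Omega,S)$ is the tower over the product of $\G'$ and its reverse, with
height $f(e)+f(e')$. The product is strongly connected because $\G'$ is
primitive. Its weighted matrix at $\lambda$ has the form $M\otimes M^{\top}$,
where $M$ has spectral radius $1$. So this height has rate $\lambda$.

The loops of types $(a,b)$ and $(a+1,b)$ both have length $b$ in $\G'$. They
give closed paths of heights $2a$ and $2a+1$ in the product. By
Lemma~\ref{lem:tower}, $S$ is conjugate to a mixing SFT of entropy
$\log\lambda$.

\emph{The map $T$.} Now subdivide each edge $e$ into $\alpha(e)$ edges, with
height $f=\beta(e)$ on the last and $0$ on the others. The resulting graph
$\G''$ has cycles of lengths $a$ and $a+1$, so it is primitive. The height $f$
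has rate $\mu$. This time $\delta_1$ and $\delta_2$ subtract $(1,f(y_0))$ and
$(-1,f(y'_0))$ from $z$, and as before their orbit space is $\Omega$.

Every orbit meets the set where the first coordinate of $z$ is $0$ in exactly
one orbit of $\delta_1\delta_2$. Hence $(\Omega,T)$ is the tower over
$\G''\times\G''$ with height $f(e)+f(e')$, which has rate $\mu$. The loops of
types $(a,b)$ and $(a,b+1)$ give closed paths of heights $2b$ and $2b+1$. By
Lemma~\ref{lem:tower}, $T$ is conjugate to a mixing SFT of entropy
$\log\mu$.\qed
\end{proof}

Mixing SFT of equal entropy are almost topologically conjugate~\cite{AM}. So
any two mixing SFT of positive entropy can commute up to almost conjugacy,
without passing to powers.

\section{Conclusions}
Expansive reversible CA need not be conjugate to full shifts. Up to a full
shift factor, they include every mixing SFT with a fixed point, and any
finitely many of these can be chosen to commute. The positive entropies of two
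commuting mixing SFT satisfy no relation at all. Each construction rests on a
rule track which sets the speed of the remaining information.

We have not characterized the SFT which are conjugate to expansive CA exactly,
with no factor and no power. It would also be interesting to know whether the
fixed point hypothesis can be dropped from Corollary~\ref{cor:ca}.

\end{document}
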